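\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WF}{\operatorname{WF}_A}

\begin{document}

\title{Sets with spectrum near finitely many lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe all sets in $\R^n$ whose indicator function has its spectrum near a finite union of lines. For a measurable set ``near'' means at bounded distance, for an open set it means at distance $o(|\xi|)$, and neither condition can be relaxed. In both cases the spectrum lies exactly on the lines, and the set is a union of parallel hyperplanes, a fan or a carry set. These are the three rectilinear patterns which Abakumov, Domelevo, Petermichl and Poltoratski found among the invariant sets of the double Hilbert transform. As a consequence we obtain the complete list of open planar sets whose indicator solves some linear differential equation with constant coefficients. We also classify the two-valued sums of finitely many traveling waves with measurable profiles, and prove the floor rigidity conjecture in a corrected form. Finally, we show that a dispersive wave can be two-valued for some smooth dispersion relations, but never for a strictly convex one.
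\end{abstract}

\section{Introduction}

This paper concerns an uncertainty principle for indicator functions. We ask which sets can have their Fourier transform concentrated along finitely many lines, and how tight the concentration must be before the shape of the set is determined. The question comes from the study of the double Hilbert transform by Abakumov, Domelevo, Petermichl and Poltoratski \cite{ADPP}.

Let $n\geq2$. The \emph{spectrum} $\spec F$ of a tempered distribution $F$ on $\R^n$ is the support of $\hat F$. The spectrum of a set $S$ is that of its indicator $\chi_S$. Sets that differ by a null set are identified, so that, for instance, every Jordan measurable set counts as open. A set is \emph{trivial} if it is $\emptyset$ or $\R^n$.

The double Hilbert transform is the Fourier multiplier $-\sign\xi_1\sign\xi_2$. Its invariant sets are therefore, in essence, the planar sets with spectrum in $\{\xi_1\xi_2\leq0\}$. Large families of invariant sets with curved boundaries are constructed in \cite{ADPP}, together with three families built from finitely many directions. We list the latter in arbitrary dimension. The letter $\ell$ always denotes a nonconstant real affine function, and $\{\cdot\}$ denotes the fractional part.

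\begin{itemize}
\item[(I)] \emph{Unions of parallel hyperplanes}: $\chi_S=\chi_E(\ell)$ with $E\subset\R$ measurable.

\item[(II)] \emph{Fans}. An odd number $k\geq3$ of hyperplanes through a common flat of codimension two cut the space into $2k$ wedges, and $S$ is the union of every other wedge. If the hyperplanes $\{\ell_d=0\}$ are suitably ordered and oriented, then
$$2\chi_S-1=\sum_{d=1}^k(-1)^{d-1}\sign\ell_d .$$

\item[(III)] \emph{Carry sets}: $S=\{\{\ell_1\}+\{\ell_2\}>1\}$, where $\ell_1,\ell_2$ have linearly independent gradients. Here
$$\chi_S=\lfloor\ell_1+\ell_2\rfloor-\lfloor\ell_1\rfloor-\lfloor\ell_2\rfloor .$$
\end{itemize}
We call these sets \emph{elementary}. In each case $\chi_S$ is a finite sum of plane waves $f(\ell)$. The corresponding lines $\R\nabla\ell$ will be called the \emph{directions} of $S$, and the spectrum of $S$ lies on them.

It is asked in \cite[Question 5]{ADPP} when a finite sum of traveling waves can be two-valued. It is conjectured there that only the examples above occur, and this is reduced in part to a statement called floor rigidity \cite[Theorem 9 and Conjecture 1]{ADPP}. Question 7 of the same paper asks what happens if the spectrum lies on a curve, that is, if the waves disperse. We shall see that the elementary sets remain the only examples even when the spectrum is allowed to leave the lines and to fill two-dimensional or larger regions around them.

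The first sign of this rigidity is the following observation.

\begin{lemma}\label{Lbdd}
Let $V_1,\dots,V_m$ be proper linear subspaces of $\R^n$, and let $F\in L^\infty(\R^n)$ be integer-valued. If $\spec F$ lies within a bounded distance of $V_1\cup\dots\cup V_m$, then $\spec F\subset V_1\cup\dots\cup V_m$.
\end{lemma}

Our main result identifies the sets, and for open sets it needs only a much weaker hypothesis.

\begin{theorem}[classification]\label{Tmain}
Let $L$ be a finite union of lines through the origin of $\R^n$, and let $S\subset\R^n$. Suppose that one of the following holds:

\emph{(a)} $S$ is measurable and $\dist(\xi,L)$ is bounded on the spectrum of $S$;

\emph{(b)} $S$ is open and $\dist(\xi,L)=o(|\xi|)$ as $\xi\to\infty$ along the spectrum of $S$.

\noindent Then the spectrum of $S$ is contained in $L$. The set $S$ is elementary and, unless it is trivial, its directions are among the lines of $L$.
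\end{theorem}

Thus the spectrum of an open set which is not elementary has infinitely many asymptotic directions. No regularity of $\partial S$ is assumed, and it may have positive measure. Passing to complements gives the same result for closed sets.

Both hypotheses are optimal, already for a single line in the plane.

\begin{theorem}[sharpness]\label{Tsharp}
\emph{(a)} Let $\rho:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a measurable set $S\subset\R^2$, not elementary, whose spectrum is a locally finite subset of the graph $\{(\sigma,W(\sigma))\}$ of a smooth odd function $W$ with $|W(\sigma)|\leq\rho(|\sigma|)$.

\emph{(b)} For every $\varepsilon>0$ there is an open set $S\subset\R^2$, not elementary, with spectrum in $\{(\sigma,\tau):|\tau|\leq\varepsilon|\sigma|\}$.
\end{theorem}

An algebraic curve has finitely many asymptotic directions. Theorem \ref{Tmain} therefore applies to every linear differential equation with constant coefficients in the plane, of any order and any type. We write $D=-i\nabla$.

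\begin{corollary}[differential equations]\label{Cpde}
Let $P\neq0$ be a complex polynomial in two variables, and let $S\subset\R^2$ be a nontrivial open set. Then $P(D)\chi_S=0$ if and only if $S$ is elementary and $P$ vanishes identically on each direction of $S$. The same holds for all nontrivial measurable $S$ if the principal part of $P$ has no repeated real linear factor.
\end{corollary}

In particular, there is a nontrivial open solution only if $P$ has a real homogeneous linear factor. There is a solution which is not a union of parallel lines only if $P$ has three non-proportional factors of this kind. The next corollary answers Question 5 of \cite{ADPP}.

\begin{corollary}[traveling waves]\label{Cwaves}
Let $\ell_1,\dots,\ell_m$ have pairwise linearly independent gradients, let $f_1,\dots,f_m$ be measurable, and suppose that $F=\sum_df_d(\ell_d)$ takes values in $\{0,1\}$ a.e. Then $F$ is the indicator of an elementary set.

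If the $f_d$ are locally integrable and none of them is a polynomial, then $m=1$, or $m$ is odd and the set is a fan, or $m=3$ and the set is a carry set. Up to polynomials, the profiles are those displayed in \emph{(I)--(III)}.
\end{corollary}

For dispersive waves the answer depends on the dispersion relation. Theorem \ref{Tsharp}(a) gives a two-valued wave field whose dispersion relation is smooth. For the usual relations there is none.

\begin{theorem}[dispersive waves]\label{Tdisp}
Let $W:\R\to\R$ be odd and continuous, and let $S\subset\R^2$ be a measurable set whose spectrum lies in the graph of $W$.

\emph{(a)} If $S$ is open and $W(\sigma)/\sigma$ has a finite or infinite limit as $\sigma\to+\infty$, then $S$ is a union of parallel lines.

\emph{(b)} If $W$ is strictly convex or strictly concave on $[0,\infty)$, then $S$ is trivial.
\end{theorem}

These results belong with the idempotent theorem of Cohen \cite{Co}, which describes the sets whose indicator is the Fourier transform of a finite measure. We restrict the location of the spectrum in place of its mass. On $\Z^2$, Kari and Szabados \cite{KS} proved that a configuration with finitely many integer values and a nontrivial annihilator is a finite sum of periodic functions, and a discrete carry function appears among their examples. Corollary \ref{Cpde} is a counterpart of their theorem for differential operators. Its simplest case, the equation $\partial_1\partial_2\chi_S=0$, is familiar from the two-well problem of linearized elasticity \cite{DM}. The two-state problem for general operators is studied in \cite{DPR} for incompatible states, whereas we describe the solutions which exist when the states are compatible. For sums of plane waves in general see \cite{Pi}.

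The elementary sets are taken from \cite{ADPP}. So are the parity rule for their boundary lines and the classification of line arrangements which we use at the end of Section \ref{sec:class}. What we add is the passage from a condition on the spectrum of an arbitrary set to a locally finite arrangement of hyperplanes. We do not settle the measurable case of Corollary \ref{Cpde} for all $P$, and we do not treat infinitely many directions. Both problems are stated at the end.

In Section \ref{sec:meas} we prove Lemma \ref{Lbdd} by taking differences. Section \ref{sec:open} proves its analogue for open sets. There the analytic singularities of $\chi_S$ are shown to fill whole hyperplanes, and a suitable derivative of $\chi_S$ turns out to be real-analytic and hence zero. In Section \ref{sec:class} we classify the sets whose spectrum lies exactly on finitely many lines, which completes the proof of Theorem \ref{Tmain}. Section \ref{sec:sharp} contains the examples of Theorem \ref{Tsharp}. Section \ref{sec:waves} is devoted to equations and waves, including floor rigidity.

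\section{Measurable case}\label{sec:meas}

We write $\Delta_hF=F(\cdot+h)-F$. Let $\kappa\in C_c^\infty(\R)$ be equal to $1$ on an interval $[-M,M]$, and write $\kappa(\sigma)=\int\phi(r)e^{-i\sigma r}\,dr$ with $\phi$ in the Schwartz class. For a unit vector $e$ put
$$A_eF(x)=\int_\R F(x-re)\,\phi(r)\,dr .$$
The operator $A_e$ is bounded on $L^\infty$ and has symbol $\kappa(\langle\xi,e\rangle)$. It satisfies
\begin{equation}\label{bern}
\|\Delta_{\varepsilon e}A_eF\|_\infty\leq\varepsilon\|\phi'\|_1\|F\|_\infty\qquad(\varepsilon>0).
\end{equation}

\begin{proof}[Proof of Lemma \ref{Lbdd}]
Choose $M$ so that $\spec F$ lies within distance $M-1$ of $\bigcup V_j$. Let $\xi^0\notin\bigcup V_j$, and choose unit vectors $e_j\perp V_j$ with $\langle\xi^0,e_j\rangle\neq0$. The symbol of $\prod_j(I-A_{e_j})$ vanishes on a neighborhood of $\spec F$, so this operator annihilates $F$. Expanding the product, we write $F$ as a finite sum of terms $A_{e_j}G$ with $G$ bounded. All our operators commute, so \eqref{bern} gives
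$$\|\Delta_{\varepsilon e_1}\cdots\Delta_{\varepsilon e_m}F\|_\infty=O(\varepsilon).$$
The function on the left is integer-valued. Hence it vanishes for all small $\varepsilon$. The symbol $\prod_j(e^{i\varepsilon\langle\xi,e_j\rangle}-1)$ is nonzero at $\xi^0$ for small $\varepsilon>0$, and therefore $\xi^0\notin\spec F$.
\end{proof}

\begin{remark}\label{Rridge}
A bounded function $F$ with spectrum in a subspace $V$ is constant along $V^\perp$. Indeed, for $e\perp V$ we have $F=A_eF$ for any admissible $\kappa$. Replacing $\kappa$ by $\kappa(\cdot/\delta)$ multiplies $\|\phi'\|_1$ by $\delta$, and we may let $\delta\to0$ in \eqref{bern}.
\end{remark}

\section{Open case}\label{sec:open}

In this section and the next, $L$ is the union of distinct lines $L_j=\R\nu_j$, $1\leq j\leq m$, where $|\nu_j|=1$, and $\ell_j(x)=\langle x,\nu_j\rangle$. A level set of $\ell_j$ is called a \emph{$j$-front}. When $j$ is fixed we use orthogonal coordinates $x=(s,t)$ with $s=\ell_j(x)$ and $t\in\R^{n-1}$, and we denote the dual coordinates by $(\sigma,\tau)$. The hypothesis of Theorem \ref{Tmain}(b) has the form
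\begin{equation}\label{sub}
\dist(\xi,L)=o(|\xi|)\qquad\text{as }\xi\to\infty,\ \xi\in\spec u .
\end{equation}

\begin{lemma}[sublinear neighborhoods]\label{Lopen}
Let $F\in L^\infty(\R^n)$ satisfy \eqref{sub}. Suppose there is a closed nowhere dense set $N$ such that $F$ is locally constant off $N$ and $F=0$ a.e.\ on $N$. Then $\spec F\subset L$.
\end{lemma}

The indicator of an open set $S$ has this property with $N=\partial S$.

We use two standard facts about the analytic wave front set $\WF$, see \cite[Section 8.4]{Ho}. First, a distribution $u$ is real-analytic near $x$ if and only if $\WF(u)$ has no point over $x$, and $\WF(u+v)\subset\WF(u)\cup\WF(v)$. Second, if $u$ is tempered and $(x,\xi)\in\WF(u)$, then $\xi/|\xi|$ is a limit of vectors $\xi_k/|\xi_k|$ with $\xi_k\in\spec u$ and $\xi_k\to\infty$ \cite[Lemma 8.4.17]{Ho}.

Choose smooth functions $m_j^\pm$ on $\R^n$ which vanish near the origin, are homogeneous of degree $0$ outside a ball, and are supported in disjoint narrow cones around the rays $\pm\R_+\nu_j$. We require $m_j^\pm=1$ near infinity on a smaller cone around the same ray. For a tempered $u$ satisfying \eqref{sub}, put $u_j^\pm=m_j^\pm(D)u$. Then
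$$u=u_0+\sum_{j=1}^m(u_j^++u_j^-),$$
where $u_0$ has compact spectrum and is therefore entire. This decomposition commutes with differentiation.

The second part of the next lemma is a form of Hartogs' extension theorem. See \cite{HT} for general results on this kind of propagation.

\begin{lemma}[singularities fill fronts]\label{Lprop}
Let $u$ be a tempered distribution satisfying \eqref{sub}.

\emph{(i)} The distribution $u$ is real-analytic near $x$ if and only if all the $u_j^\pm$ are.

\emph{(ii)} If $u_j^+$ is real-analytic near one point of a $j$-front, then it is real-analytic near every point of that front. The same holds for $u_j^-$.
\end{lemma}

\begin{proof}
(i) The set $\WF(u_j^\pm)$ contains only covectors on the ray $\pm\R_+\nu_j$. Suppose that $u$ is analytic near $x$. Then near $x$ each $u_j^\pm$ differs by an analytic function from minus the sum of the other pieces, whose covectors lie on the other rays. So $\WF(u_j^\pm)$ has no point over $x$. The converse is clear.

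(ii) We treat $v=u_j^+$ and assume that the given point is the origin. By \eqref{sub}, for each $\varepsilon>0$ there is $C_\varepsilon$ such that
$$\spec v\subset\{\sigma\geq0,\ |\tau|\leq\varepsilon\sigma+C_\varepsilon\}.$$
If $\Im s>0$ and $t\in\C^{n-1}$, the function $e^{i(s\sigma+\langle t,\tau\rangle)}$ therefore decays exponentially on the unit neighborhood of $\spec v$, locally uniformly in $(s,t)$. So the inverse Fourier transform of $\hat v$ defines a holomorphic function $V$ on $\{\Im s>0\}\times\C^{n-1}$. Moreover $V(s+iy,t)\to v$ in the sense of distributions as $y\downarrow0$.

Since $v$ is analytic near $0$, it has a holomorphic extension to a neighborhood of $\{|s|\leq4r,\ |t|\leq r\}$ for some $r>0$. This extension agrees with $V$ where $\Im s>0$, because the two have the same boundary values. Expand
\begin{equation}\label{taylor}
V(s,t)=\sum_{k\geq0}a_k(t)\,(s-ir)^k ,
\end{equation}
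where the $a_k$ are entire. Fix $T>r$ and $r'<r$. Cauchy's estimates give
$$|a_k(t)|\leq C(3r)^{-k}\quad(|t|\leq r),\qquad |a_k(t)|\leq C'(r')^{-k}\quad(|t|\leq2T),$$
with constants independent of $k$. By Hadamard's three circles theorem,
$$|a_k(t)|\leq C''\big((3r)^{\vartheta}(r')^{1-\vartheta}\big)^{-k}\quad(|t|\leq T),\qquad \vartheta=\frac{\log2}{\log(2T/r)} .$$
The exponent $\vartheta>0$ does not depend on $r'$. So we can choose $r'<r$ with $(3r)^\vartheta(r')^{1-\vartheta}>r$. Then \eqref{taylor} converges uniformly for $s$ near $0$ and $|t|\leq T$. Hence $v$ is analytic near $(0,t)$ for all real $t$ with $|t|<T$, and $T$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lopen}]
Let $K$ be the set of points near which $F$ is not real-analytic. Then $K\subset N$. Off $K$ the function $F$ is locally constant, because it is analytic and every ball contains a smaller ball on which it is constant. By Lemma \ref{Lprop},
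$$K=\bigcup_{j=1}^m\{x:\ \ell_j(x)\in K_j\}$$
for some closed sets $K_j\subset\R$. These are nowhere dense, since $K$ is.

Fix $j$ and a vector $e\perp\nu_j$. We claim that $(\partial_eF)_j^\pm$ are analytic on all of $\R^n$.

Consider any $j$-front. For $k\neq j$ the function $\ell_k$ is nonconstant on it, so $\{\ell_k\in K_k\}$ is closed and nowhere dense in the front. Hence the front contains a point $x$ outside all these sets. Choose a neighborhood $I\times B$ of $x$ which avoids them, where $I$ is an interval in $s$ and $B$ is a ball in $t$. Then
$$K\cap(I\times B)=(K_j\cap I)\times B.$$
On this set $F=0$ a.e. On $I'\times B$, for each component $I'$ of $I\setminus K_j$, the function $F$ is constant. Thus $F$ depends only on $s$ in $I\times B$, and $\partial_eF=0$ near $x$.

The distribution $\partial_eF$ satisfies \eqref{sub}. By Lemma \ref{Lprop}(i), $(\partial_eF)_j^\pm$ are analytic near $x$, and by Lemma \ref{Lprop}(ii) they are analytic along the whole front. The front was arbitrary, so the claim follows.

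Now choose any vectors $e_j\perp\nu_j$, $1\leq j\leq m$, and put $G=\partial_{e_1}\cdots\partial_{e_m}F$. Each $G_j^\pm$ is a derivative of $(\partial_{e_j}F)_j^\pm$. Hence $G$ is real-analytic on $\R^n$. It vanishes off $N$, so $G=0$. Consequently $\prod_j\langle\xi,e_j\rangle=0$ on $\spec F$. For $\xi\notin L$ the vectors $e_j$ can be chosen to make this product nonzero.
\end{proof}

\section{Classification: from waves to fronts}\label{sec:class}

By Lemmas \ref{Lbdd} and \ref{Lopen}, either hypothesis of Theorem \ref{Tmain} implies that the spectrum of $S$ lies in $L$. Throughout this section $F=\chi_S$, where $S$ is any measurable set with $\spec F\subset L$.

\subsection{Profiles and their discontinuities}

\begin{lemma}[bounded profiles]\label{Lprof}
There are $f_j\in L^\infty(\R)$ and a bounded continuous function $h$ such that
$$F=h+\sum_{j=1}^mf_j(\ell_j).$$
\end{lemma}

\begin{proof}
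For $k\neq j$ choose a unit vector $e_{jk}$ orthogonal to $\nu_k$ but not to $\nu_j$. Put
$$F_j=\prod_{k\neq j}(I-A_{e_{jk}})F\in L^\infty .$$
The symbol of this product vanishes on a neighborhood of every $L_k$ with $k\neq j$. So $\spec F_j\subset L_j$, and $F_j=f_j(\ell_j)$ by Remark \ref{Rridge}. The same symbol equals $1$ near every point of $L_j$ outside a bounded set. Hence $h=F-\sum_jF_j$ has compact spectrum.
\end{proof}

We fix bounded Borel representatives of the $f_j$. Call $y$ a \emph{cluster value} of $f_j$ at $b\in\R$ if the set
$$\{s:\ |s-b|<\varepsilon,\ |f_j(s)-y|<\varepsilon\}$$
has positive measure for every $\varepsilon>0$. Let $B_j$ be the set of points at which $f_j$ has more than one cluster value. At every other point $f_j$ has an essential limit. On an open interval disjoint from $B_j$ these limits form a continuous function, which equals $f_j$ a.e.

For fixed $j$ write
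$$F(s,t)=f_j(s)+R_j(s,t),\qquad R_j=h+\sum_{k\neq j}f_k(\ell_k).$$
For $k\neq j$ we have $\ell_k=\alpha_ks+\langle\beta_k,t\rangle$ with $\beta_k\neq0$. A change of $s$ therefore acts on $f_k(\ell_k)$ as a translation in $t$. It follows that
\begin{equation}\label{trace}
s\mapsto R_j(s,\cdot)\ \text{ is continuous from $\R$ to $L^1_{\rm loc}(\R^{n-1})$.}
\end{equation}

\begin{lemma}[the other waves cancel on a front]\label{Lconst}
If $b\in B_j$, then $R_j(b,\cdot)$ is a.e.\ constant.
\end{lemma}

\begin{proof}
By Fubini's theorem, for almost every $s$ the function $f_j(s)+R_j(s,\cdot)$ takes values in $\{0,1\}$ a.e. If $y$ is a cluster value at $b$, we can choose such points $s_k\to b$ with $f_j(s_k)\to y$. By \eqref{trace}, $y+R_j(b,\cdot)$ takes values in $\{0,1\}$ a.e.

Apply this to two different cluster values. We get two $\{0,1\}$-valued functions whose difference is a nonzero constant. One of them must be $0$ a.e.\ and the other $1$ a.e.
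\end{proof}

\begin{lemma}[discreteness]\label{Ldisc}
If $B_j$ has a finite accumulation point, then $F$ is a function of $\ell_j$ alone.
\end{lemma}

\begin{proof}
Let $\psi$ be a function on $\R^{n-1}$ with $\hat\psi\in C_c^\infty(\R^{n-1}\setminus\{0\})$, and put
$$\Phi(s,t)=\int R_j(s,t-t')\,\psi(t')\,dt' .$$
This function is continuous, by \eqref{trace} and the boundedness of $R_j$. Since $\int\psi=0$, it agrees a.e.\ with the convolution of $F$ and $\psi$ in the variable $t$. Its spectrum is thus contained in $L\cap\{\tau\in\supp\hat\psi\}$, which is compact. So $\Phi$ is entire.

By Lemma \ref{Lconst}, $\Phi(b,\cdot)=0$ for all $b\in B_j$. These points accumulate, and therefore $\Phi=0$. As $\psi$ was arbitrary, $\spec F\subset\{\tau=0\}=L_j$, and Remark \ref{Rridge} applies.
\end{proof}

\subsection{The arrangement of fronts}

We need two combinatorial results.

The first is the Sylvester--Gallai theorem, see \cite{BM}: a finite subset of a real projective space is collinear if the line through any two of its points contains a third. The general case follows from the planar one by restricting to the plane through three non-collinear points.

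The second is \cite[Theorem 8]{ADPP}: \emph{a locally finite family of at least two lines in the plane, such that no point lies on exactly two of them, consists of parallel lines, or consists of concurrent lines, or is an affine image of the family}
\begin{equation}\label{tri}
\{x=a\},\quad\{y=b\},\quad\{x+y=c\}\qquad(a,b,c\in\Z).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Tmain}]
If some $B_j$ has a finite accumulation point, then $S$ is of type (I) by Lemma \ref{Ldisc}. Otherwise the fronts $\{\ell_j=b\}$, $b\in B_j$, form a locally finite arrangement $\mathcal A$. We may assume that each $f_j$ is continuous off $B_j$. Then $F$ is continuous, and hence constant, on every cell of $\mathcal A$.

\emph{Step 1: jumps.} Take a front $\{\ell_j=b\}$ of $\mathcal A$, and a point on it which lies on no other front. Near this point $R_j$ is continuous and $F$ is constant on each side. So $f_j$ has one-sided limits at $b$, and they differ because $b\in B_j$. The jump of $F$ at the chosen point equals $f_j(b+)-f_j(b-)$, which does not depend on the point. Thus $F$ passes from $0$ to $1$ across each front, in the same direction along the whole front.

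\emph{Step 2: parity.} This is the argument of the local parity lemma of \cite{ADPP}. Let a flat of codimension two lie in exactly $k\geq2$ fronts. Take a point of the flat which lies on no further front, and a small circle around this point in the orthogonal plane. The fronts cut the circle into $2k$ arcs, on which the values of $F$ alternate. Number consecutively the $k$ arcs on one side of one of these fronts. The first and the last are adjacent to that front, so they carry the same value by Step 1. Hence $k$ is odd.

\emph{Step 3: reduction to the plane.} Regard the lines $L_j$ with $B_j\neq\emptyset$ as points of projective space. If there is at most one, then $S$ is of type (I). Otherwise take any two of them, and one front of $\mathcal A$ normal to each. These fronts meet in a flat of codimension two, which lies in a third front by Step 2. The normal of the third front gives a third point on the projective line through the first two.

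By the Sylvester--Gallai theorem, all the normals lie in one two-dimensional subspace. So $S$ and $\mathcal A$ are the preimages, under the orthogonal projection onto this subspace, of a planar set and of a locally finite family of lines.

\emph{Step 4: conclusion.} These lines are not all parallel, and by Step 2 no point lies on exactly two of them. Hence they are concurrent or form an affine image of \eqref{tri}. Adjacent cells carry different values of $F$, so the arrangement determines $S$ up to complementation.

In the concurrent case the number of lines is odd, and $S$ is a fan. For \eqref{tri} the two possible sets are $\{\{x\}+\{y\}>1\}$ and $\{\{-x\}+\{-y\}>1\}$, and both are carry sets. In every case the directions of $S$ are among the $L_j$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

For part (a) of Theorem \ref{Tsharp} we push a function toward the values $\pm1$ by adding oscillations of higher and higher frequency. This is a familiar device. Indicator functions with thin spectrum are constructed by related methods in \cite{KP,NO}.

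\begin{proof}[Proof of Theorem \ref{Tsharp}]
(a) We may assume that $\rho(r)\leq1+\sqrt r$. Choose rationally independent real numbers $N_k$ with
$$N_1\geq2,\qquad N_{k+1}\geq100N_k,\qquad \rho(N_k/2)\geq2^k .$$
Define trigonometric polynomials on $\R^2$ by
$$U_1=\tfrac12\cos(N_1s+t),\qquad U_{k+1}=U_k+\tfrac12(1-U_k^2)\cos(N_{k+1}s).$$
Put $d_1=U_1$ and $d_k=U_k-U_{k-1}$ for $k\geq2$. Since $|u|+\frac12(1-u^2)\leq1$, we have $|U_k|\leq1$.

By induction, every frequency $(\sigma,\tau)$ of $d_k$ has the form $(\sum_{j\leq k}a_jN_j,\ a_1)$ with integers $a_j$, and it satisfies
\begin{equation}\label{freq}
N_k/2\leq|\sigma|\leq2N_k,\qquad |\tau|\leq2^{k-1}.
\end{equation}

Let $w>0$ be an integrable function on $\R$ with spectrum in $(-1,1)$, and fix $t$. By \eqref{freq} the functions $d_k(\cdot,t)$ are orthogonal in $L^2(w)$. The function $(1-U_k^2)^2\cos(2N_{k+1}s)$ has no frequency with $|\sigma|<1$, so
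$$\int d_{k+1}^2\,w\,ds=\frac18\int(1-U_k^2)^2\,w\,ds .$$
The sum over $k$ of the left-hand sides is at most $\int w$. Hence $U_k(\cdot,t)$ converges in $L^2(w)$, for every $t$, to a function with values $\pm1$. By dominated convergence, $U_k\to U$ in $L^2_{\rm loc}(\R^2)$, where $U=2\chi_S-1$ for a measurable set $S$.

The spectrum of $S$ consists of the origin and the frequencies of the $d_k$. It is symmetric and locally finite. By rational independence, $\sigma$ determines $\tau$ on it, and $|\tau|\leq\frac12\rho(N_k/2)$ for the frequencies of $d_k$. A sum of narrow bump functions now gives the required $W$.

The spectrum contains $(N_1,1)$ and $(N_2,0)$, so $S$ is not of type (I). Fans and carry sets are open. If $S$ were one of them, Theorem \ref{Tmain}(b) would place its spectrum on the line $\tau=0$, which is false. So $S$ is not elementary.

(b) The open set $\{(x,y):|x-y+1/y|<1\}$ has its spectrum in $\{\xi_1\xi_2\leq0\}$, see \cite[Theorem 3 and the remark following it]{ADPP}. It is bounded by hyperbolas, so it is not elementary. A linear change of variables takes this double quadrant onto $\{|\tau|\leq\varepsilon|\sigma|\}$.
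\end{proof}

\section{Two-valued solutions and waves}\label{sec:waves}

\subsection{Differential equations}

\begin{proof}[Proof of Corollary \ref{Cpde}]
If $P$ vanishes on $\R\nabla\ell$, then $P(D)f(\ell)=0$ for every profile $f$. This proves the sufficiency.

Conversely, let $P(D)\chi_S=0$. Then the spectrum of $S$ lies in the real zero set $Z$ of $P$. Let $P_d$ be the principal part of $P$, of degree $d$. Let $L$ be its real zero set, which is a finite union of lines or the origin alone. We have
\begin{equation}\label{principal}
|P_d(\xi)|\leq C|\xi|^{d-1}\qquad(\xi\in Z,\ |\xi|\geq1).
\end{equation}
The spectrum of $S$ is unbounded, since otherwise $\chi_S$ would be continuous. So $L\neq\{0\}$, and \eqref{principal} gives $\dist(\xi,L)=o(|\xi|)$ on $Z$. If the real linear factors of $P_d$ are simple, then
$$|P_d(\xi)|\geq c|\xi|^{d-1}\dist(\xi,L),$$
and $\dist(\xi,L)$ is bounded on $Z$. In both cases of the corollary, Theorem \ref{Tmain} shows that the spectrum lies in $L\cap Z$.

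Let $L'$ be the union of those lines of $L$ on which $P$ vanishes identically. The other lines meet $Z$ in finite sets. So $L'$ is nonempty, and the spectrum lies within a bounded distance of it. Now apply Theorem \ref{Tmain}(a) with $L'$ in place of $L$.
\end{proof}

\subsection{Traveling waves and floor rigidity}

\begin{proof}[Proof of Corollary \ref{Cwaves}]
For any vectors $h_d\perp\nabla\ell_d$ we have $\Delta_{h_1}\cdots\Delta_{h_m}F=0$ a.e. Since $F$ is bounded, its spectrum therefore lies on the lines $\R\nabla\ell_d$. By Theorem \ref{Tmain}, $F$ is the indicator of an elementary set whose directions are among these lines.

Thus $F=\sum_dg_d(\ell_d)$, where each $g_d(\ell_d)$ is, up to an additive constant, either zero or one of the terms coming from (I)--(III). Suppose that the $f_d$ are locally integrable, and fix $d$. For $k\neq d$ choose $e_k$ orthogonal to $\nabla\ell_k$ but not to $\nabla\ell_d$. Apply $\prod_{k\neq d}\partial_{e_k}$ to the identity $\sum_k(f_k-g_k)(\ell_k)=0$. We get $(f_d-g_d)^{(m-1)}=0$, so $f_d-g_d$ is a polynomial. If no $f_d$ is a polynomial, then every line $\R\nabla\ell_d$ is a direction of the set, and the statement follows.
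\end{proof}

\begin{corollary}[floor rigidity]\label{Cfloor}
Let $\mu\neq0$. Let $N_1,N_2,N_3:\R\to\Z$ be measurable functions such that $N_1(x)-\mu x$, $N_2(x)-\mu x$ and $N_3(x)+\mu x$ are bounded. Suppose that $N_1(u)+N_2(v)+N_3(u+v)$ lies a.e.\ in a set of two consecutive integers. Then there are $\rho_1,\rho_2\in\R$ such that, a.e.\ and up to additive integer constants,
$$N_1(x)=\lfloor\mu x+\rho_1\rfloor,\quad N_2(x)=\lfloor\mu x+\rho_2\rfloor,\quad N_3(x)=-\lfloor\mu x+\rho_1+\rho_2\rfloor .$$
\end{corollary}

\begin{proof}
A polynomial which is integer-valued a.e.\ is constant, so no $N_j$ is a polynomial. By Corollary \ref{Cwaves}, the sum is an integer constant plus the indicator of a three-line fan or of a carry set. In both cases the profiles of the indicator can be taken integer-valued, so they differ from the $N_j$ by integer constants. The $N_j$ are unbounded, which excludes the fan.

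Since $-\lfloor y\rfloor=\lfloor-y\rfloor+1$ for $y\notin\Z$, the indicator of a carry set can be written as
$$\lfloor y_1\rfloor+\lfloor y_2\rfloor+\lfloor y_3\rfloor+2,$$
with affine functions $y_j$ whose sum is zero. Number them so that $y_1,y_2,y_3$ depend on $u$, $v$ and $u+v$ respectively. The growth conditions give $y_1=\mu u+\rho_1$ and $y_2=\mu v+\rho_2$. Then $y_3=-(\mu(u+v)+\rho_1+\rho_2)$, as required.
\end{proof}

\begin{remark}
This is Conjecture 1 of \cite{ADPP} with the word ``consecutive'' added. The addition is necessary. For $\mu=2$ the functions $N_1=N_2=-N_3=2\lfloor\cdot\rfloor$ have a sum with the two values $0$ and $-2$, and they are not of the stated form.
\end{remark}

\subsection{Dispersive waves}

\begin{proof}[Proof of Theorem \ref{Tdisp}]
Part (a) is Theorem \ref{Tmain}(b) for a single line.

For (b) we may assume, after a reflection, that $W$ is strictly convex on $[0,\infty)$. Let $\Gamma$ be its graph and let $U=2\chi_S-1$, so that $\spec U\subset\Gamma$ and $U^2=1$. Suppose that $S$ is nontrivial. Since the spectrum is symmetric, it contains a point $a=(k,W(k))$ with $k>0$.

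Let $\eta$ be a smooth function, supported in a small disc around $a$ and equal to $1$ on an open neighborhood $O$ of $a$. Put $u=\eta(D)U$. We claim that
\begin{equation}\label{miss}
2a\notin\overline{(\Gamma\setminus O)+\Gamma}.
\end{equation}
Indeed, suppose that $p_j+q_j\to2k$ and $W(p_j)+W(q_j)\to2W(k)$. If $p_j<0$ and $j$ is large, then convexity and $W(0)=0$ give
$$W(p_j)+W(q_j)=W(q_j)-W(|p_j|)\geq W(p_j+q_j).$$
The right-hand side tends to $W(2k)>2W(k)$. Hence $p_j\geq0$ for large $j$, and likewise $q_j\geq0$. Strict convexity now forces $p_j\to k$ and $q_j\to k$, which proves \eqref{miss}.

Let $U_R=\theta(D/R)U$, where $\theta\in C_c^\infty(\R^2)$ equals $1$ near the origin. Then $U_R\to U$ boundedly and a.e.\ as $R\to\infty$. For large $R$ the function $U_R-u$ has compact spectrum contained in $\Gamma\setminus O$. So the spectrum of
$$U_R^2-u^2=(U_R-u)(U_R+u)$$
lies in $(\Gamma\setminus O)+\Gamma$. Letting $R\to\infty$ and using \eqref{miss}, we find that $2a\notin\spec(1-u^2)$. Hence $2a\notin\spec(u^2)$.

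On the other hand, by the Titchmarsh--Lions theorem of supports \cite[Theorem 4.3.3]{Ho}, the convex hull of $\spec(u^2)$ is twice the convex hull of $\spec u$. The set $\spec u$ lies on a strictly convex arc and contains $a$, so $a$ is an extreme point of its convex hull. Then $2a$ is an extreme point of the convex hull of the compact set $\spec(u^2)$, and so it belongs to that set. This is a contradiction.
\end{proof}

Part (b) covers, for example, the Airy equation, where $W(\sigma)=\sigma^3$. Together with Theorem \ref{Tsharp}(a), it answers Question 7 of \cite{ADPP}: a dispersive field can be two-valued at all times, but not under a strictly convex dispersion relation.

We end with the two problems which our methods leave open.

\begin{question}[multiple characteristics]
Does Corollary \ref{Cpde} hold for all nontrivial measurable sets and all $P$? By Theorem \ref{Tsharp}(a), a proof would have to use the shape of the curve $\{P=0\}$, and not only its distance from finitely many lines.
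\end{question}

\begin{question}[countably many directions]
Suppose that the spectrum of an open planar set has countably many asymptotic directions. The invariant cones of \cite[Theorem 6]{ADPP} provide examples which are not elementary. Must such a set be either elementary or a cone?
\end{question}

\end{document}
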